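\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Claim]{claim}
\declaretheorem[sibling=theorem,name=Observation]{observation}
\declaretheorem[style=definition,sibling=theorem,name=Definition]{definition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\clash}{clash}
\DeclareMathOperator{\mix}{mix}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\Wtwo}{\ensuremath{\mathsf{W[2]}}}

\newcommand{\problembox}[4]{%
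  \par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
  \textsc{#1}\hfill\textbf{Parameter:} #3\\
  \textbf{Input:} #2\\
  \textbf{Task:} #4
  \end{minipage}}\par\medskip}

\title{SAT with Strong Backdoors to $q$-Horn is FPT:\\
Solving the Formula Without Finding the Backdoor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor of a CNF formula, in the sense of Williams, Gomes, and Selman
[IJCAI 2003], is a set of variables such that each way of fixing them leaves a
formula in a prescribed tractable class. We consider the classes of renamable
Horn and $q$-Horn formulas. The latter contains all Horn, dual Horn, renamable
Horn, and $2$-CNF formulas.

SAT is known to be fixed-parameter tractable (FPT) in the size of a smallest
\emph{deletion} backdoor to these classes, by results of Razgon and O'Sullivan
[JCSS 2009] and of Gaspers, Ordyniak, Ramanujan, Saurabh, and Szeider
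[STACS 2013]. \emph{Strong} backdoors can be arbitrarily smaller. However,
finding them is \Wtwo-hard, and they cannot even be approximated in FPT time
unless $\FPT=\Wone$. To our knowledge, the only known way to exploit a strong
backdoor of size $k$ was to try all $n^k$ sets of variables.

We show that SAT is nevertheless FPT in this parameter. Given an arbitrary CNF
formula $\phi$ and an integer $k$, our deterministic algorithm runs in
$2^{O(k^4)}\cdot|\phi|^{O(1)}$ time and either decides whether $\phi$ is
satisfiable or correctly reports that $\phi$ has no strong $q$-Horn backdoor of
size at most $k$. It never computes a backdoor.

We also settle the complexity of finding strong renamable Horn backdoors of
$3$-CNF formulas, which Gaspers and Szeider [The Multivariate Algorithmic
Revolution and Beyond 2012] left open. The problem is \Wone-hard, and so is its
$q$-Horn version. On the other hand, strong $q$-Horn backdoors admit an
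FPT-approximation when the clause length is bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

Several classes of CNF formulas have polynomial-time algorithms for Boolean
Satisfiability (SAT), but a formula arising in an application rarely lies in one
of them. \emph{Backdoors}, due to Crama, Ekin, and Hammer~\cite{CEH97} and to
Williams, Gomes, and Selman~\cite{WGS03}, measure how far a formula is from such
a class $\mathcal C$. A set $X$ of variables is a \emph{strong backdoor} of
$\phi$ to $\mathcal C$ if all $2^{|X|}$ assignments to $X$ simplify $\phi$ to a
member of $\mathcal C$. It is a \emph{deletion backdoor} if erasing the literals
on $X$ from all clauses gives a member of $\mathcal C$. One would like to solve
SAT in $f(k)\cdot|\phi|^{O(1)}$ time on formulas that have a backdoor of size
$k$, without being told the backdoor. SAT is then \emph{fixed-parameter
tractable} (FPT) in $k$.

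Nishimura, Ragde, and Szeider~\cite{NRS04} achieved this for strong backdoors to
Horn formulas and to $2$-CNF formulas. This work concerns two classical
generalizations. A formula is \emph{renamable Horn} if it becomes Horn after
some variables are replaced by their negations~\cite{Lew78}. The class of
\emph{$q$-Horn} formulas of Boros, Crama, and Hammer~\cite{BCH90} contains both
the renamable Horn formulas and the $2$-CNF formulas, and it can still be
recognized and solved in linear time~\cite{BCH90,BHS94}.

\paragraph{Deletion backdoors.}
Razgon and O'Sullivan~\cite{RO09} proved that \textsc{Almost $2$-SAT} is FPT,
which yields an FPT algorithm for deletion backdoors to renamable Horn. For
deletion backdoors to $q$-Horn, an FPT-approximation is due to Gaspers,
Ordyniak, Ramanujan, Saurabh, and Szeider~\cite{GORSS16}, and an exact FPT
algorithm to Ramanujan and Saurabh~\cite{RS14}. Thus SAT is FPT in the size of a
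smallest deletion backdoor to either class.

\paragraph{Strong backdoors.}
Every deletion backdoor to these classes is a strong backdoor. Strong backdoors
also benefit from the clauses that an assignment satisfies, and Dilkina, Gomes,
and Sabharwal~\cite{DGS07} showed that this can make them far smaller. For a
simple example, consider
\[
  \bigwedge_{i=1}^{m}(x\vee a_i\vee b_i\vee c_i)\wedge
  (\neg x\vee\neg a_i\vee\neg b_i\vee\neg c_i).
\]
Here $\{x\}$ is a strong backdoor to renamable Horn, while a deletion backdoor
to $q$-Horn needs one of $a_i,b_i,c_i$ for each $i$.

The smaller parameter is much harder to compute. Finding a strong backdoor is
\Wtwo-hard for renamable Horn~\cite{GS12b} and for $q$-Horn~\cite{GORSS16}.
Reductions of the same kind rule out every FPT-approximation unless $\FPT=\Wone$
(see Proposition~\ref{prop:inapprox}). Hence the usual method, which first finds
a backdoor and then enumerates its assignments, is unavailable.

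This does not make SAT itself hard. Gaspers and Szeider~\cite{GS12b} distinguish
backdoor detection from the \emph{permissive} problem, in which an algorithm
must either solve the formula or report that it has no small backdoor. For
strong backdoors to renamable Horn and $q$-Horn, we know of no earlier algorithm
for the permissive problem that improves on exhaustive search, which takes
$n^k\cdot2^k|\phi|^{O(1)}$ time on $n$ variables.

\begin{center}
\emph{Is SAT FPT in the size of a smallest strong backdoor to renamable Horn, or
to $q$-Horn?}
\end{center}

The \Wtwo-hardness proof in~\cite{GS12b} uses long clauses, and Gaspers and
Szeider left the case of bounded clause length open~\cite{GS12a,GS12b}. Their
table of detection problems~\cite[Table~1]{GS12b} has open entries in two rows.
The row for incidence forests was recently completed by Bilyk, Munduzbaev,
Sharma, and Siam~\cite{BMSS26}. The other row asks the following.

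\begin{center}
\emph{Can a smallest strong renamable Horn backdoor of a $3$-CNF formula be
found in FPT time?}
\end{center}

\paragraph{Our results.}
The answer to the first question is yes. The answer to the second is no, unless
$\FPT=\Wone$. Our main result concerns the following problem.

\problembox{SAT via Strong $q$-Horn Backdoor}
{A CNF formula $\phi$ and an integer $k\ge1$.}{$k$}
{Find a satisfying assignment of $\phi$, or correctly report that $\phi$ is
unsatisfiable, or correctly report that $\phi$ has no strong $q$-Horn backdoor
of size at most $k$.}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
\textnormal{\textsc{SAT via Strong $q$-Horn Backdoor}} has a deterministic
algorithm with running time $2^{O(k^4)}\cdot|\phi|^{O(1)}$.
\end{restatable}

There is no restriction on the clause length or on the incidence graph. By
trying $k=1,2,\ldots$, one can use the algorithm without knowing the backdoor
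size. The theorem applies to strong backdoors to every subclass of $q$-Horn.
Besides renamable Horn, this includes the union of Horn, dual Horn, and $2$-CNF,
where different assignments, and even different connected components, may use
different classes. Detection is \Wtwo-hard already for the union of Horn and
dual Horn~\cite{GMOSZ17}.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Deciding whether a $3$-CNF formula has a strong renamable Horn backdoor of size
at most $k$ is \Wone-hard parameterized by $k$. The same holds for strong
$q$-Horn backdoors.
\end{restatable}

Short clauses do make approximation possible. In fact, it suffices to bound the
number of variables on which two clauses \emph{clash}, that is, have opposite
signs. The next theorem applies in particular to $d$-CNF formulas.

\begin{restatable}{theorem}{thmapprox}\label{thm:approx}
Let $d\ge2$ and $k\ge1$, and let $\phi$ be a CNF formula in which any two
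clauses clash on at most $d$ variables. In $(dk)^{O(k)}\cdot|\phi|^{O(1)}$ time,
one can find a strong $q$-Horn backdoor of $\phi$ of size $O(2^k)$ or correctly
report that there is none of size at most $k$.
\end{restatable}

\paragraph{Related work.}
Our starting point is the work of Bilyk et al.~\cite{BMSS26} on strong backdoors
to forests. We take two ideas from it. The first is to \emph{record} that the
backdoor meets a large set of clashing variables, without branching on that set,
and to put aside the clauses that contain many of the recorded candidates. A
related postponement is used for weak backdoors by Dreier, Ganian, Gr\"undel,
Sharma, and Wietheger~\cite{DGGSW26}. The second idea is that selector variables
turn a simultaneous deletion problem, obtained from \textsc{Paired Cut}, into a
strong backdoor problem.

The algorithm also uses the iterative reweighting of Clarkson~\cite{Cla95}, in
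the form that Br\"onnimann and Goodrich~\cite{BG95} gave it for hitting sets,
and Gupta's rounding argument for directed multicut~\cite{Gup03}. Our treatment
of long clauses relaxes the autarkies of Monien and Speckenmeyer~\cite{MS85},
which van Maaren~\cite{vM00} connected to $q$-Horn formulas. Internal and
external killers, and the recursion in the proof of Theorem~\ref{thm:approx},
come from the work of Gaspers and Szeider on forests and bounded
treewidth~\cite{GS12a,GS13}.

A different way to strengthen the results of~\cite{NRS04} is to replace backdoor
size by backdoor depth. This was proposed by M\"ahlmann, Siebertz, and
Vigny~\cite{MSV21} and carried out for Horn, dual Horn, and $2$-CNF by Dreier,
Ordyniak, and Szeider~\cite{DOS24}. These results do not cover renamable Horn
formulas. We refer to the surveys~\cite{GS12b,GS26} for other target classes.

\section{Preliminaries}\label{sec:prelim}

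We write $[m]$ for $\{1,\ldots,m\}$ and $\log$ for the binary logarithm.

\paragraph{Formulas, assignments, and reducts.}
Let $V$ be the variable set of the input formula and let $n:=|V|\ge1$. The set
$V$ stays fixed when the formula is simplified. A \emph{literal} is a variable
or its negation, and $\neg\neg x=x$. A set of literals is \emph{consistent} if
it contains no pair $x,\neg x$. As in~\cite{GS12b}, a \emph{clause} is a
consistent set of literals and a \emph{formula} is a set of clauses. A
\emph{subformula} is a subset of the clauses. In a \emph{$d$-CNF} formula, each
clause has at most $d$ literals. The size $|\phi|$ is the number of clauses plus
the number of literal occurrences. We write $\var(\cdot)$ for the variables
occurring in a formula or in a set of literals.

We identify a partial \emph{assignment} $\rho$ with the consistent set of
literals that it makes true. The \emph{reduct} $\phi[\rho]$ consists of the
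clauses disjoint from $\rho$, with their literals on $\var(\rho)$ erased. A
\emph{model} of $\phi$ is an assignment to all of $V$ that meets every clause.

For clauses $C$ and $D$, let $\clash(C,D)$ be the set of variables that occur
positively in one of them and negatively in the other. Let $\mix(\phi)$ be the
union of the sets $\clash(C,D)$ over $C,D\in\phi$.

\paragraph{$q$-Horn formulas and backdoors.}
A \emph{certificate} of $\phi$ is a map $\beta$ from the literals over $V$ to
$\{0,\frac12,1\}$ such that
\[
  \beta(\neg a)=1-\beta(a)\ \text{ for each literal }a,
  \qquad
  \sum_{a\in C}\beta(a)\le1\ \text{ for each }C\in\phi.
\]
A formula is \emph{$q$-Horn} if it has a certificate. It is \emph{renamable
Horn} if it has a certificate with values in $\{0,1\}$; the literals of value
$1$ are those that are positive after the renaming. A certificate of $\phi$ is
also a certificate of every subformula and every reduct of $\phi$.

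Unless another class is named, a \emph{backdoor} of $\phi$ is a strong $q$-Horn
backdoor: a set $X\subseteq V$ such that $\phi[\tau]$ is $q$-Horn whenever
$\var(\tau)=X$. Supersets of backdoors are backdoors. A set $S\subseteq V$ is
\emph{unavoidable} for $\phi$ if it meets every backdoor of $\phi$.

\begin{observation}\label{obs:monotone}
A set that is unavoidable for a subformula or a reduct of $\phi$ is unavoidable
for~$\phi$.
\end{observation}

\begin{proof}
Let $X$ be a backdoor of $\phi$. Clearly $X$ is a backdoor of each subformula.
It is also a backdoor of each reduct $\phi[\rho]$. Indeed, if $\var(\tau)=X$,
then $\phi[\rho][\tau]$ is a reduct of $\phi[\tau']$, where $\tau'$ agrees with
$\rho$ on $X\cap\var(\rho)$ and with $\tau$ on the rest of $X$.
\end{proof}

\paragraph{Implication digraphs and knots.}
The vertices of the digraph $\imp(\phi)$ are the literals over $\var(\phi)$. For
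every clause and every two distinct literals $a,b$ in it, there is an arc
$\neg a\to b$. We use two basic properties. First, a walk from $a$ to $b$ has a
\emph{mirror} walk from $\neg b$ to $\neg a$ on the same variables. Second, a
certificate does not increase along arcs, since $\beta(a)+\beta(b)\le1$ means
$\beta(b)\le\beta(\neg a)$.

\begin{definition}[Knot]
A \emph{knot} of $\phi$ consists of a clause containing three distinct literals
$\neg a,b,c$ and three walks in $\imp(\phi)$: from $b$ to $a$, from $c$ to $a$,
and from $a$ to $\neg a$. The \emph{variables of the knot} are the variables on
these walks.
\end{definition}

The next lemma restates a characterization of Boros, Hammer, and
Sun~\cite{BHS94}.

\begin{lemma}\label{lem:knot}
A formula is $q$-Horn if and only if it has no knot. If there is a knot, one can
be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose that there are both a knot and a certificate $\beta$. The first two
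walks give $\beta(b),\beta(c)\ge\beta(a)$. Hence
$1\ge\beta(\neg a)+\beta(b)+\beta(c)\ge1+\beta(a)$, and $\beta(a)=0$. The third
walk gives $\beta(a)\ge\beta(\neg a)=1$, a contradiction.

Now suppose that $\phi$ is not $q$-Horn. Order the strong components of
$\imp(\phi)$ topologically, and let $p(a)$ be the position of the component of
$a$. Let $\beta(a)$ be $1$, $\frac12$, or $0$ according as $p(\neg a)-p(a)$ is
positive, zero, or negative. Then $\beta(\neg a)=1-\beta(a)$. By considering an
arc together with its mirror, we see that $\beta$ does not increase along arcs.
Thus any two literals of a clause have total value at most $1$. Since $\beta$ is
not a certificate, some clause has three literals $\neg a,b,c$ of value
$\frac12$. Each of them lies in the strong component of its negation. So there
is a walk from $a$ to $\neg a$, and there is a walk from $b$ through $\neg b$
and $\neg a$ to $a$, and likewise from $c$. This is a knot, and the construction
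takes polynomial time.
\end{proof}

\paragraph{Weights.}
A \emph{weight function} $w$ maps $V$ to the positive integers. The weight of a
set of variables is the sum of their weights, and the weight of a set $A$ of
literals is $w(\var(A))$. This applies in particular to clauses and assignments.
In an implication digraph, each literal has the weight of its variable. The
weight of a path is the sum of the weights of all its vertices. In statements
involving $w$, the bit length of the weights counts towards the input size.

\section{Technical overview}\label{sec:overview}

We first describe the proof of Theorem~\ref{thm:main}, starting from the way
Bilyk et al.~\cite{BMSS26} remove four-cycles from an incidence graph.

\paragraph{Killers and candidates.}
A backdoor variable can kill an obstruction \emph{internally}, by lying on it,
or \emph{externally}, by occurring in two of its clauses with opposite signs.
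For a four-cycle through clauses $C$ and $D$, the external killers lie in
$\clash(C,D)$, which may be too large to branch on. Bilyk et al.\ keep a
candidate set for each of the $k$ backdoor variables. They restrict one
candidate set to variables of $C$ or $D$, and remove that clause from the copy
of the formula in which it will be satisfied. The choice of the variable itself
is postponed.

Our obstructions are knots, and a knot can pass through any number of clauses.
We show that the same picture nevertheless applies: the variables of the knot,
\emph{one} set $\clash(C,D)$, and two further variables form an unavoidable set
(Lemma~\ref{lem:killers}).

\paragraph{From candidate sets to weights.}
The procedure of~\cite{BMSS26} stops quickly because a small backdoor to forests
forces the incidence graph to have bounded degeneracy. We have no such bound,
since even Horn formulas can have dense incidence graphs. Moreover,
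Proposition~\ref{prop:inapprox} shows that we cannot expect to narrow the
candidates down to a small backdoor.

We therefore record unavoidable sets in a weight function $w$ of total weight
$W$. Whenever we find an unavoidable set of weight at most $W/(2k)$, we double
its weights. If there is a backdoor of size $k$, this can happen only
$O(k\log n)$ times. It remains to prove a win/win statement for a fixed $w$: we
can find a light unavoidable set, or we can solve the formula. Below, ``light''
means of weight $O(\lambda)$, where $\lambda=W/(22k)$.

\paragraph{Light clauses.}
Consider the implication digraph of the light clauses. After removing $O(k^2)$
variables, every remaining walk can be replaced by a light path
(Lemma~\ref{lem:cut}). We branch on the values of these variables. If a knot
survives among the light clauses, we make its walks light and obtain a light
unavoidable set. This still works if the knot uses one arc from a heavy clause,
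because a clash between a heavy clause and a light clause is light.

\paragraph{Heavy clauses.}
We put the heavy clauses aside and make the literals of a sink component of the
digraph true. This satisfies every light clause in which it falsifies a literal.
If it removes much weight from a heavy clause, then we find a knot as above, or
the component is a heavy set of equivalent literals on which we can branch.
Otherwise we continue. Heavy clauses gradually become light, so we repeat the
cutting step each time weight $\lambda$ has been assigned. This happens $O(k)$
times.

These greedy choices may be wrong. The main point is that a clause shortened by
them keeps weight more than $3\lambda$. It therefore plays no part in unit
propagation until branching and propagation have assigned weight more than
$\lambda$. A conflict found before that moment does not depend on the greedy
choices. If that moment is reached, we discard the greedy choices, keep the
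other assignments, and start again. Each restart permanently removes weight more
than $\lambda$, so there are $O(k)$ restarts on a branch. In total, a branch
uses $O(k^2)\cdot O(k)\cdot O(k)$ binary decisions.

\subsection{Lower bound}

For Theorem~\ref{thm:hard}, we encode the two graphs of a \textsc{Paired Cut}
instance in one formula. A selector variable decides which graph is present.
Each edge of that graph forces a certificate to take equal values on its ends,
while gadgets force different values on the two terminals. The backdoor is
chosen before the selector receives its value, so it must separate the terminals
in both graphs.

\section{SAT with a Strong Backdoor to $q$-Horn is \FPT}\label{sec:algo}

This section is devoted to our main result.

\thmmain*

We deduce it from the following weighted statement, which makes no assumption on
the backdoors of $\phi$.

\begin{restatable}{theorem}{thmweighted}\label{thm:weighted}
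Let $\phi$ be a formula over $V$, let $w$ be a weight function, and let $k\ge1$.
In $2^{O(k^4)}$ times polynomial time, one can find a model of $\phi$, or
correctly report that $\phi$ is unsatisfiable, or find an unavoidable set for
$\phi$ of weight at most $w(V)/(2k)$.
\end{restatable}

The deduction uses the standard reweighting bound of~\cite{Cla95,BG95}.

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $k\ge1$ and $R:=\lfloor4k\log n\rfloor+1$. Let $w_1$ give every variable
weight $1$. For $i\in[R]$, let $S_i\subseteq V$ satisfy
$w_i(S_i)\le w_i(V)/(2k)$, and obtain $w_{i+1}$ from $w_i$ by doubling the
weights on $S_i$. Then no set of at most $k$ variables meets all of
$S_1,\ldots,S_R$.
\end{lemma}

\begin{proof}
Otherwise some variable lies in at least $R/k$ of the sets. Using
$e^{1/2}<2^{3/4}$, we get
\[
  2^{R/k}\le w_{R+1}(V)\le n\Bigl(1+\frac1{2k}\Bigr)^{R}
  \le n\cdot2^{3R/(4k)}.
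\]
This gives $R\le4k\log n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with unit weights and perform $R=\lfloor4k\log n\rfloor+1$ rounds. In each
round, apply Theorem~\ref{thm:weighted} to $\phi$ and the current weights. If it
solves $\phi$, return its answer. Otherwise double the weights on the
unavoidable set that it returns. If all rounds return an unavoidable set, then
Lemma~\ref{lem:reweight} shows that $\phi$ has no backdoor of size at most $k$,
and we report this. Each weight has at most $R+1$ bits, so the running time is
as claimed.
\end{proof}

The rest of the section proves Theorem~\ref{thm:weighted}.

\subsection{The killers of a knot}

The first lemma is the analogue for $q$-Horn formulas of the cycle-killer
argument in~\cite{GS12a,BMSS26}.

\begin{lemma}\label{lem:mixed}
If $G$ is a subformula of $\phi$ that is not $q$-Horn, then $\mix(G)$ is
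unavoidable for $\phi$.
\end{lemma}

\begin{proof}
Suppose that a backdoor $X$ is disjoint from $\mix(G)$. Then some assignment
$\tau$ to $X$ falsifies all literals on $X$ that occur in $G$. Each clause of
$G$, with these literals erased, belongs to $\phi[\tau]$. Take a certificate of
$\phi[\tau]$ and redefine it on $X$ so that these literals have value $0$ and
their negations have value $1$. The result is a certificate of $G$, a
contradiction.
\end{proof}

\begin{lemma}[Killers of a knot]\label{lem:killers}
Given a formula $\phi$ and a knot of $\phi$ with variable set $I$, one can find
in polynomial time clauses $C,D\in\phi$, possibly equal, and a set
$Z\subseteq\var(\phi)$ with $|Z|\le2$ such that $I\cup\clash(C,D)\cup Z$ is
unavoidable for $\phi$.
\end{lemma}

\begin{proof}
Let $E\supseteq\{\neg a,b,c\}$ be the clause of the knot. Concatenate the walk
from $b$ to $a$, the arc $a\to c$, the walk from $c$ to $a$, and the walk from
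$a$ to $\neg a$. This gives a walk $a_0,\ldots,a_m$ whose variables lie in $I$.
For $h\in[m]$, choose a clause $C_h$ containing the two distinct literals
$\neg a_{h-1}$ and $a_h$. For the arc $a\to c$, choose $E$. For
$1\le i\le j\le m$, put
\[
  G_{i,j}:=\{C_i,\ldots,C_j\},\qquad M_{i,j}:=\mix(G_{i,j})\setminus I.
\]

The formula $G_{1,m}$ contains the knot, so it is not $q$-Horn. By
Lemma~\ref{lem:mixed}, $I\cup M_{1,m}$ is unavoidable. If $|M_{1,m}|\le1$, take
$C=D=E$ and $Z=M_{1,m}$.

Otherwise choose $i\le j$ with $|M_{i,j}|\ge2$ and $j-i$ minimum. Clauses are
consistent, so $i<j$. We claim that $G_{i,j}$ is not $q$-Horn. Suppose that it
has a certificate $\beta$. For $i\le h\le j$, the literals of $C_h$ on variables
outside $I$ have total value at most
\[
  1-\beta(\neg a_{h-1})-\beta(a_h)=\beta(a_{h-1})-\beta(a_h).
\]
Summing over $h$ gives
\[
  \sum_{h=i}^{j}\ \sum_{e\in C_h,\ \var(e)\notin I}\beta(e)
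  \ \le\ \beta(a_{i-1})-\beta(a_j)\ \le\ 1.
\]
Each variable of $M_{i,j}$ occurs on the left with both signs and so contributes
at least $1$. Since $|M_{i,j}|\ge2$, this is a contradiction.

By Lemma~\ref{lem:mixed}, $I\cup M_{i,j}$ is unavoidable. Put
$Z:=M_{i+1,j}\cup M_{i,j-1}$. The minimality of $j-i$ gives $|Z|\le2$. Every
variable of $M_{i,j}$ lies in $\clash(C_g,C_h)$ for some $i\le g<h\le j$, and it
lies in $Z$ if $(g,h)\ne(i,j)$. Thus $M_{i,j}\subseteq\clash(C_i,C_j)\cup Z$,
and we take $C=C_i$ and $D=C_j$.
\end{proof}

\subsection{Making walks light}

The following lemma is a vertex version of Gupta's rounding argument for
directed multicut~\cite{Gup03}. We include a proof of the form that we need.

\begin{lemma}[Cutting]\label{lem:cut}
Let $H$ be a formula over $V$, let $w$ be a weight function with $w(V)=W$, and
let $\lambda>0$ be rational. One can compute in polynomial time a set
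$Y\subseteq\var(H)$ with $|Y|\le72(W/\lambda)^2$ and the following property. If
$\imp(H)$ has a walk from $a$ to $b$ that uses no literal on $Y$, then it has a
path from $a$ to $b$ of weight at most $\lambda$.
\end{lemma}

\begin{proof}
We delete vertices from $\imp(H)$ and let $Y$ consist of their variables. Within
this proof, the weight of a set of vertices is the sum of the vertex weights, so
the total is at most $2W$.

Suppose that, in the current digraph, $b$ is reachable from $a$ but every path
from $a$ to $b$ has weight more than $\lambda$. Let $U$ be the set of vertices
on walks from $a$ to $b$. Every walk between two vertices of $U$ stays in $U$.
For $v\in U$, let $\delta(v)$ be the minimum weight of a path from $a$ to $v$.
For $r\in[\lambda/3,2\lambda/3]$, put
\[
  T_r:=\{v\in U:\ \delta(v)-w(v)<r\le\delta(v)\}.
\]
On a walk in $U$ that starts at $a$, or at a vertex with $\delta<r$, the first
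vertex with $\delta\ge r$ belongs to $T_r$. In particular, $T_r$ is nonempty.
The values $r$ with $v\in T_r$ form an interval of length at most $w(v)$. Hence
$|T_r|\le3w(U)/\lambda$ for some $r$. There are $O(|U|)$ distinct sets $T_r$, so
we can find such an $r$. Delete $T_r$, and repeat until no such pair $a,b$
remains. The final digraph has the required property.

To count the deleted vertices, let $\Phi(v)$ be the weight of the vertices
reachable from $v$ plus the weight of the vertices that reach $v$, in the
current digraph. Put $\Phi(v):=0$ once $v$ is deleted. Then $\Phi(v)\le4W$, and
$\Phi(v)$ never increases. We show that the step above decreases $\Phi(v)$ by at
least $\lambda/3$ for every $v\in U$.

If $\delta(v)\ge r$, take a path from $a$ to $v$ and let $u$ be its first vertex
with $\delta(u)\ge r$. The vertices up to and including $u$ have weight at least
$\delta(u)\ge\lambda/3$. After the deletion of $T_r$, none of them reaches $v$.
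If $\delta(v)<r$, take a path from $v$ to $b$ and let $u$ be its last vertex
with $\delta(u)<r$. The vertices after $u$ have weight at least
$\delta(b)-\delta(u)>\lambda/3$. After the deletion, none of them is reachable
from $v$.

Thus each vertex belongs to $U$ in at most $12W/\lambda$ steps. The number of
deleted vertices is at most
$(3/\lambda)\cdot2W\cdot12W/\lambda=72(W/\lambda)^2$.
\end{proof}

\subsection{Dealing with heavy clauses}

Fix $w$ and $k$ as in Theorem~\ref{thm:weighted}, and put
\[
  W:=w(V),\qquad\lambda:=\frac{W}{22k}.
\]
The next lemma describes the work done between two restarts.

\begin{lemma}[One phase]\label{lem:phase}
Given a formula $\psi$ over $V$, one can compute one of the following in
$2^{O(k^3)}$ times polynomial time:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a model of $\psi$;
\item an unavoidable set for $\psi$ of weight at most $11\lambda$;
\item a possibly empty list of at most $2^{O(k^3)}$ assignments to subsets of
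$\var(\psi)$, each of weight more than $\lambda$, such that every model of
$\psi$ extends one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
If a variable of $\psi$ has weight more than $\lambda$, its two assignments form
a list as in~(iii). So assume that every variable of $\psi$ has weight at most
$\lambda$. We describe a branching procedure. It may \emph{close} a single
branch, or \emph{stop} altogether with outcome~(i) or~(ii). If all branches are
closed, it returns the list that it has collected.

\subparagraph{State.}
A state contains two assignments $\alpha$ and $\rho$ to disjoint subsets of
$\var(\psi)$, both initially empty. Greedy choices go into $\alpha$. Values
obtained by branching or propagation go into $\rho$. The \emph{current formula}
is $\chi:=\psi[\alpha\cup\rho]$. The state also stores a \emph{checkpoint}
$\chi_0$, which was the current formula at an earlier point of the branch.
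Initially there is no checkpoint.

\subparagraph{Invariant.}
We maintain the following property.
\begin{itemize}
\item[$(\ast)$] If $C\in\psi$ is not satisfied by $\alpha\cup\rho$ and contains
a variable of $\alpha$, then $w(\var(C)\setminus\var(\alpha))>3\lambda$.
\end{itemize}

\subparagraph{Rules.}
In each state, use the first rule that applies.
\begin{enumerate}
\item If $w(\rho)>\lambda$, add $\rho$ to the list and close the branch.

\item If $\chi$ has no clauses, stop and return any extension of
$\alpha\cup\rho$ to $V$. If $\chi$ contains the empty clause, close the branch.

\item If $\chi$ contains a unit clause $\{e\}$, add $e$ to $\rho$.

\item Suppose that there is no checkpoint, or that the variables assigned since
the last checkpoint have weight more than $\lambda$. Set $\chi_0:=\chi$. Let $H$
consist of the clauses of $\chi_0$ of weight at most $5\lambda$, and let $Y$ be
the set given by Lemma~\ref{lem:cut} for $H$ and $\lambda$. For each assignment
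to $Y$, create a branch in which it is added to $\rho$.

\item Now $\chi$ is nonempty and all its clauses have at least two literals. Let
$G$ consist of the clauses of $\chi$ of weight at most $4\lambda$. Add to
$\imp(G)$, as isolated vertices, all missing literals over $\var(\chi)$. Let $K$
be a strong component of this digraph that no arc leaves. Call a clause of $G$
\emph{active} if it contains $\neg a$ for some $a\in K$. All other literals of
such a clause belong to $K$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that every active clause has exactly two literals. If $K$ is
inconsistent, close the branch. If $K$ is consistent and $w(K)>\lambda$, create
two branches, adding $K$ to $\rho$ in one and $\{\neg a:a\in K\}$ in the other.
Otherwise add $K$ to $\alpha$.

\item Suppose that some active clause has at least three literals. If there are
distinct $p,q\in K$ such that $q=\neg p$, or such that some clause of $\chi$
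contains both $\neg p$ and $\neg q$, stop and return the set given by
Claim~\ref{claim:light} below. Otherwise add $K$ to $\alpha$.
\end{enumerate}
\end{enumerate}

\subparagraph{Measure and depth.}
Between two successive applications of Rule~4 on a branch, variables of weight
more than $\lambda$ are assigned. So Rule~4 is applied at most $W/\lambda=22k$
times on a branch, and each application creates at most $2^{72(22k)^2}$
branches. The only other branching is in Rule~5(a), and both its branches are
closed at once by Rule~1. Every application of Rule~3 or Rule~5 that continues
the branch assigns a new variable. The search tree therefore has $2^{O(k^3)}$
leaves and depth $O(n+k)$. Each rule takes polynomial time per branch created.

\subparagraph{Correctness.}
We first verify the invariant and then justify the outcomes.

\begin{claim}\label{claim:invariant}
Property $(\ast)$ holds in every state.
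\end{claim}

\begin{proof}
It holds initially, and extending $\rho$ preserves it. Suppose that Rule~5 adds
$K$ to $\alpha$. In both cases of the rule, $K$ is consistent. Let $C\in\psi$ be
a clause that is not satisfied after this step. If $C$ has no variable of $K$,
nothing changes for $C$. Otherwise the clause $C'\in\chi$ obtained from $C$
contains the negation of a literal of $K$.

If $C'$ belonged to $G$, it would be active. It has a second literal, which
would lie in $K$ and satisfy it. Hence $w(C')>4\lambda$. The step erases weight
at most $\lambda$ from $C'$: in case~(a) we have $w(K)\le\lambda$, and in
case~(b) only one literal of $C'$ is falsified. So the unassigned variables of
$C$ still have weight more than $3\lambda$.
\end{proof}

\begin{claim}\label{claim:genuine}
If $w(\rho)\le\lambda$, then every clause of $\chi$ with at most two literals
belongs to $\psi[\rho]$.
\end{claim}

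\begin{proof}
Such a clause is obtained from some $C\in\psi$ that is not satisfied by
$\alpha\cup\rho$. Each variable has weight at most $\lambda$, so
$w(\var(C)\setminus\var(\alpha))\le w(\rho)+2\lambda\le3\lambda$. By $(\ast)$,
the clause $C$ contains no variable of $\alpha$.
\end{proof}

\begin{claim}\label{claim:light}
If Rule~5(b) finds literals $p$ and $q$, then an unavoidable set for $\psi$ of
weight at most $11\lambda$ can be computed in polynomial time.
\end{claim}

\begin{proof}
Let $\chi_0$, $H$, and $Y$ come from the last application of Rule~4 on the
branch. Since Rule~4 does not apply now, $\chi=\chi_0[\gamma]$ for an assignment
$\gamma$ of weight at most $\lambda$ with $Y\subseteq\var(\gamma)$. Each clause
of $G$ is therefore contained in a clause of $\chi_0$ of weight at most
$5\lambda$, that is, in a clause of $H$. Consequently, every walk in $\imp(G)$
is a walk in $\imp(H)$ that uses no literal on $Y$.

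By the assumption of Rule~5(b), some clause of $G$, and hence some clause of
$H$, contains distinct literals $\neg a,b,c$ with $a,b,c\in K$. Since $K$ is
strongly connected, Lemma~\ref{lem:cut} gives four paths in $\imp(H)$, each of
weight at most $\lambda$: from $b$ to $a$, from $c$ to $a$, from $a$ to $p$, and
from $a$ to $q$. They can be found by shortest-path computations. The mirror of
the last path leads from $\neg q$ to $\neg a$.

If $q=\neg p$, the third path and this mirror form a walk from $a$ to $\neg a$,
and we put $H':=H$. Otherwise some clause $D_0\in\chi_0$ contains $\neg p$ and
$\neg q$. Its arc $p\to\neg q$ joins the third path to the mirror, and we put
$H':=H\cup\{D_0\}$. In both cases $H'$ has a knot whose variable set $I$ has
weight at most $4\lambda$.

Lemma~\ref{lem:killers} gives an unavoidable set $S=I\cup\clash(C,D)\cup Z$ for
$H'$, where $C,D\in H'$ and $Z$ consists of at most two variables of $\psi$. If
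$C=D$, then $\clash(C,D)$ is empty. Otherwise one of $C,D$ belongs to $H$, and
so $w(\clash(C,D))\le5\lambda$. Thus
\[
  w(S)\le4\lambda+5\lambda+2\lambda=11\lambda.
\]
Finally, $H'$ is a subformula of $\chi_0$, which is a reduct of $\psi$. By
Observation~\ref{obs:monotone}, $S$ is unavoidable for $\psi$.
\end{proof}

This justifies outcome~(ii), and outcome~(i) is clearly correct. Suppose now
that all branches are closed. By Rule~1, each listed assignment has weight more
than $\lambda$. Let $\mu$ be a model of $\psi$. We follow a branch along which
$\rho\subseteq\mu$. We do not require $\mu$ to agree with $\alpha$.

Consider a state with $\rho\subseteq\mu$ to which Rule~1 does not apply. By
Claim~\ref{claim:genuine}, $\mu$ satisfies every clause of $\chi$ with at most
two literals. Hence Rule~2 does not close the branch, and Rule~3 preserves
$\rho\subseteq\mu$. One of the branches of Rule~4 also preserves it. In
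Rule~5(a), every arc $a\to b$ inside $K$ comes from an active clause, which must
be $\{\neg a,b\}$. As $\mu$ satisfies these clauses, it gives all literals of
$K$ the same value. So $K$ is consistent, and if two branches are created, one
of them preserves $\rho\subseteq\mu$. Adding $K$ to $\alpha$ does not change
$\rho$.

The branch that we follow is therefore closed by Rule~1, which lists an
assignment $\rho\subseteq\mu$. This proves~(iii).
\end{proof}

We now iterate the phases.

\thmweighted*

\begin{proof}
Apply Lemma~\ref{lem:phase} to $\phi$. Whenever a call on a formula $\psi$
returns a list, apply the lemma recursively to $\psi[\rho]$ for each $\rho$ in
the list, with the same $w$, $W$, and $\lambda$. A call at depth $j$ receives
$\phi[\rho_1\cup\cdots\cup\rho_j]$, where the assignments $\rho_i$ have disjoint
variable sets and each has weight more than $\lambda$. Hence $j<22k$, and there
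are $2^{O(k^4)}$ calls.

If a call returns a model, we obtain a model of $\phi$ by overwriting it with
$\rho_1\cup\cdots\cup\rho_j$. If a call returns an unavoidable set, this set is
unavoidable for $\phi$ by Observation~\ref{obs:monotone}, and its weight is at
most $11\lambda=W/(2k)$.

Otherwise every call returns a list. By~(iii), each call on a satisfiable
formula makes a recursive call on a satisfiable formula. Since the recursion is
finite, $\phi$ is unsatisfiable.
\end{proof}

\section{Bounded clashes allow an FPT-approximation}\label{sec:approx}

When all clashes are small, the external killers in Lemma~\ref{lem:killers} are
few enough to branch on. We combine this with the recursion of Gaspers and
Szeider~\cite{GS12a,GS13}.

\thmapprox*

\begin{proof}
A recursive call receives a reduct $\psi$ of $\phi$ and an integer $j$ with
$0\le j\le k$. It returns a backdoor of $\psi$ or rejects, and it rejects only
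if $\psi$ has no backdoor of size at most $j$. Taking reducts preserves the
bound on clashes. If $\psi$ is $q$-Horn, return $\emptyset$. Otherwise, if
$j=0$, reject.

\paragraph{Constructing the branching set.}
Let $j\ge1$. Start with unit weights and perform $R=\lfloor4j\log n\rfloor+1$
rounds. In round $i$, apply Lemma~\ref{lem:cut} to $\psi$ with
$\lambda=w(V)/(6j)$, obtaining a set $Y$ with $|Y|\le2592j^2$. Let $\psi-Y$ be
obtained by erasing all literals on $Y$. If $\psi-Y$ is $q$-Horn, return $Y$.
This is a backdoor, because each assignment to $Y$ leaves a subformula of
$\psi-Y$.

Otherwise Lemma~\ref{lem:knot} gives a knot of $\psi-Y$, and hence a knot of
$\psi$ whose walks avoid $Y$. Replace its three walks by paths of weight at most
$\lambda$. The variable set $I_i$ of the new knot has weight at most
$w(V)/(2j)$. By Lemma~\ref{lem:killers}, we find a set $Z_i$ of at most $d+2$
variables such that $I_i\cup Z_i$ is unavoidable for $\psi$. Double the weights
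on $I_i$.

Suppose that all rounds are completed. By Lemma~\ref{lem:reweight}, every
backdoor of size at most $j$ misses some $I_i$. It therefore meets
$Z:=Z_1\cup\cdots\cup Z_R$.

\paragraph{Branching.}
For every $z\in Z$, make recursive calls on $\psi[\{z\}]$ and $\psi[\{\neg z\}]$
with parameter $j-1$. If, for some $z$, they return sets $X_1$ and $X_0$, return
$\{z\}\cup X_0\cup X_1$. This is a backdoor of $\psi$, since $X_0\cup X_1$ is a
backdoor of both reducts. If there is no such $z$, reject. This is correct: a
backdoor $X$ of size at most $j$ contains some $z\in Z$, and $X\setminus\{z\}$
is a backdoor of both reducts for that $z$.

\paragraph{Size and running time.}
Let $g(j)$ be the largest size of a set returned with parameter $j$. Then
$g(0)=0$ and $g(j)\le2g(j-1)+2592j^2$, which gives $g(k)=O(2^k)$. Each call
makes $O(dk\log n)$ recursive calls. Since $(\ln n)^k\le k!\cdot n$, the total
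number of calls is at most $(dk)^{O(k)}\cdot n$.
\end{proof}

\section{Finding the backdoor is impossible under $\FPT\neq\Wone$}
\label{sec:hard}

We first prove hardness of exact detection on $3$-CNF formulas, and then explain
why Theorem~\ref{thm:approx} does not extend to all formulas.

\thmhard*

Like Bilyk et al.~\cite{BMSS26}, we use a selector and start from the following
problem.

\problembox{Paired Cut}
{Undirected graphs $H_1$ and $H_2$ with terminals $s_i\ne t_i$ in $H_i$, a set
$\mathcal B\subseteq E(H_1)\times E(H_2)$ of pairwise disjoint pairs of edges,
and an integer $\ell\ge0$.}{$\ell$}
{Decide whether one can choose at most $\ell$ pairs from $\mathcal B$ so that,
once their edges are removed, neither $H_i$ has a path from $s_i$ to $t_i$.}

\textsc{Paired Cut} is \Wone-hard; see Dabrowski, Jonsson, Ordyniak, Osipov,
Pilipczuk, and Sharma~\cite[Lemma~17]{DJOOPS23}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
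Take an instance of \textsc{Paired Cut} in which $H_1$ and $H_2$ are
vertex-disjoint. Add to each graph an isolated edge that belongs to no pair.
This does not change the answer. Put $k:=\ell+1$.

\paragraph{Construction.}
For each vertex of $H_1$ and $H_2$, introduce $k+1$ variables, called its
\emph{copies}. For each $\pi\in\mathcal B$, introduce a variable $x_\pi$. For
$i\in\{1,2\}$, define a graph $G_i$ on the copies of the vertices of $H_i$ and
the variables $x_\pi$, as follows. If $uv\in E(H_i)$ belongs to a pair $\pi$,
join $x_\pi$ to all copies of $u$ and $v$. If $uv$ belongs to no pair, join
every copy of $u$ to every copy of $v$.

Introduce a selector variable $z$, and put $z_1:=z$ and $z_2:=\neg z$. For each
edge $yy'$ of $G_i$, create the \emph{edge clauses}
\[
  \{z_i,\neg y,y'\},\qquad\{z_i,y,\neg y'\}.
\]
For each literal $a$ that is a copy of $s_1$ or $s_2$, or the negation of a copy
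of $t_1$ or $t_2$, introduce fresh variables $p_a,q_a$ and create the
\emph{anchor}
\[
  \{\neg a,p_a,q_a\},\qquad\{a,\neg p_a\},\qquad\{a,\neg q_a\}.
\]
These clauses form a $3$-CNF formula $\phi$. We may assume
$\ell\le|\mathcal B|$, so the construction takes polynomial time.

Every certificate $\beta$ of an anchor has $\beta(a)=0$. Indeed, the binary
clauses give $\beta(p_a),\beta(q_a)\ge\beta(a)$, and the first clause then gives
$1+\beta(a)\le1$. Conversely, the values $\beta(a)=\beta(p_a)=\beta(q_a)=0$
certify the anchor.

\paragraph{Correctness.}
We show that a solution gives a strong renamable Horn backdoor of size at most
$k$, and that a strong $q$-Horn backdoor of size at most $k$ gives a solution.
Since renamable Horn formulas are $q$-Horn, this proves both statements.

Let $\mathcal B'$ be a solution and put
$X:=\{z\}\cup\{x_\pi:\pi\in\mathcal B'\}$. Fix an assignment $\tau$ to $X$, and
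let $i$ be the index for which $\tau$ falsifies $z_i$. Let $A$ be the set of
vertices of $G_i-X$ that are reachable from a copy of $s_i$. A path in $G_i-X$
between copies projects to a walk in $H_i$ that avoids the edges of
$\mathcal B'$. Hence $A$ contains no copy of $t_i$.

Set $\beta(y):=0$ if $y$ belongs to $A$, is a copy of $s_{3-i}$, or is one of
the variables $p_a,q_a$. Set $\beta(y):=1$ for all other variables. This
certifies all anchors. The edge clauses of $G_{3-i}$ are satisfied by $\tau$. An
edge clause of $G_i$ whose edge has an end in $X$ is satisfied or retains at
most one literal. For any other edge $yy'$ of $G_i$, we have
$\beta(y)=\beta(y')$, so both remaining binary clauses have value $1$. Thus
$\phi[\tau]$ is renamable Horn.

Conversely, let $X$ be a strong $q$-Horn backdoor with $|X|\le k$. We first show
that $z\in X$. The isolated edge of $H_i$ gives a matching of size $k+1$ in
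$G_i$. So each $G_i$ has an edge with no end in $X$. If $z\notin X$, the four
clauses of these two edges are unchanged by every assignment to $X$. Their
twelve literal occurrences form six complementary pairs. A certificate would
give them total value $6$, whereas four clauses allow at most $4$. Hence
$z\in X$, and $\mathcal B':=\{\pi:x_\pi\in X\}$ has size at most $\ell$.

Suppose that some $H_i$ has a path from $s_i$ to $t_i$ that avoids the edges of
$\mathcal B'$. For each inner vertex of the path, choose a copy outside $X$. For
each of $s_i$ and $t_i$, choose a copy whose anchor has no variable in $X$. This
is possible because the $k+1$ anchors of a terminal are variable-disjoint.
Together with the variables $x_\pi$ of the paired edges on the path, these
copies form a path in $G_i-X$.

Let $\tau$ be an assignment to $X$ that falsifies $z_i$, and let $\beta$ be a
certificate of $\phi[\tau]$. For each edge $yy'$ of our path, $\phi[\tau]$
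contains $\{\neg y,y'\}$ and $\{y,\neg y'\}$, so $\beta(y)=\beta(y')$. But the
two anchors force the value $0$ at the start of the path and the value $1$ at
its end. This contradiction shows that $\mathcal B'$ is a solution.
\end{proof}

With long clauses, approximation is hard as well. The following argument is a
simplified form of the reduction of Gaspers and Szeider~\cite{GS12b}.

\begin{proposition}\label{prop:inapprox}
Let $g$ be a computable function with $g(k)\ge k$. Unless $\FPT=\Wone$, no FPT
algorithm distinguishes formulas with a strong renamable Horn backdoor of size
at most $k$ from formulas with no strong $q$-Horn backdoor of size at most
$g(k)$.
\end{proposition}

\begin{proof}
Karthik, Laekhanukit, and Manurangsi~\cite{KLM19} proved that, unless
$\FPT=\Wone$, no FPT algorithm distinguishes graphs with domination number at
most $k$ from graphs with domination number more than $g(k)$. Given a nonempty
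graph, add two private elements to each closed neighborhood. We obtain a family
$\mathcal S$ of sets of size at least three, over a universe $U$, whose minimum
hitting set size is the domination number. Let $\phi$ consist of the members of
$\mathcal S$, as positive clauses, and the clause $N:=\{\neg u:u\in U\}$.

Let $X\subseteq U$ be a hitting set. Setting all of $X$ to true leaves only a
negative clause, and every other assignment to $X$ leaves only positive clauses.
So $X$ is a strong renamable Horn backdoor. Conversely, let $S\in\mathcal S$.
The clauses $S$ and $N$ clash on at least three variables, so $\{S,N\}$ has no
certificate. By Lemma~\ref{lem:mixed}, every strong $q$-Horn backdoor meets $S$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For strong backdoors to renamable Horn and $q$-Horn formulas, solving the
formula is easier than finding the backdoor, unless $\FPT=\Wone$. A backdoor of
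size $k$ lets us decide satisfiability in $2^{O(k^4)}\cdot|\phi|^{O(1)}$ time.
Finding such a backdoor is \Wone-hard already on $3$-CNF formulas, and on
general formulas it cannot be approximated in FPT time.

We have not tried to optimize the exponent $k^4$. A given backdoor can be
evaluated in $2^k\cdot|\phi|^{O(1)}$ time, so it is natural to ask whether
$2^{O(k)}\cdot|\phi|^{O(1)}$ time suffices when it is not given. We also leave
open whether SAT is FPT in the backdoor depth to $q$-Horn. There the number of
backdoor variables is unbounded, and Lemma~\ref{lem:reweight} no longer applies.

\paragraph*{AI disclosure.}
This paper, including its proofs, was written by an AI system.

\end{document}
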